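# Exact online prediction of remaining useful life for gamma degradation processes by conditioning on the lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prediction intervals for the remaining useful life (RUL) of a gamma degradation process are usually justified by simulation or large-sample arguments. We construct limits whose coverage is guaranteed in finite samples. The shape parameter is unknown, each system has its own unknown rate, and the measurement epochs may be irregular. The guarantee holds conditionally on the true lifetime. The limits are uniformly most accurate among valid and unbiased limits. They are also asymptotically shortest among all intervals that have the nominal coverage in the ordinary sense. They give an online replacement rule whose probability of in-service failure over the whole life is at most a prescribed level, at any inspection frequency, while the life given up stays bounded. The coverage and failure guarantees extend to the inverse Gaussian process.

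*Keywords:* Reliability; Heterogeneity; First passage time; Exact prediction interval; Remaining useful life.

## 1. Introduction

Many systems fail when a measurable characteristic, such as wear or crack length, reaches a threshold. When the characteristic is monotone, the standard models are the gamma process (Singpurwalla, 1995; van Noortwijk, 2009) and the inverse Gaussian process (Wang and Xu, 2010; Ye and Chen, 2014). Differences between systems are usually described by system-specific rates (Lawless and Crowder, 2004). Such models are used to predict the RUL of a working system and to decide when to replace it (Si et al., 2011). Both uses require limits that account for the unknown parameters.

Several approximate methods are available. Ling et al. (2017) used the parametric bootstrap, and Wang et al. (2021) used generalized pivotal quantities. For a related gamma model, Wu et al. (2026) proved that generalized intervals are asymptotically valid. Xu (2022) derived a conjugate prior for the heterogeneous gamma process and an online algorithm, whose RUL limits are posterior means of Birnbaum–Saunders quantiles (Park and Padgett, 2005). Conformal methods give marginal coverage from a sample of systems that were run to failure (Javanmardi and Hüllermeier, 2023). To our knowledge, no RUL interval based on degradation measurements alone has been proved to attain its nominal level for this model. The gamma family lacks the location–scale structure behind most exact intervals (Tian et al., 2022). In addition, the RUL is a first passage time over a distance that depends on the data.

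Online use raises a second problem. A limit that is correct at every inspection need not protect a system over its life. Suppose that a system is replaced once the 5% quantile of its RUL falls below the time to the next inspection. Even with known parameters, the probability that it fails first tends to one as inspections become frequent (Remark 6).

We solve both problems by conditioning on the lifetime and treating it as the parameter of interest. Given the lifetime, the current degradation lies between two adjacent beta distributions in likelihood ratio order, whatever the rate. A second conditioning removes the shape parameter. The resulting limits are exact in the sense of Clopper and Pearson (1934): their error probability never exceeds the nominal value.

Some of the ingredients are classical. Prediction by conditioning on a sufficient statistic is due to Faulkenberry (1973). Conditional tests with a nuisance gamma shape were developed by Engelhardt and Bain (1977) and Jensen (1986). Our shape statistic is a weighted form of the one studied by Glaser (1976), and its Laplace transform is a completely monotone gamma ratio of the kind treated by Karp and Prilepkina (2016). Gamma bridges of random length appear in Erraoui et al. (2018). The new elements are the two-sided bound of Theorem 1, the limits built on it, and their optimality and maintenance properties.

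Section 2 studies the process given its lifetime. Section 3 constructs the limits for heterogeneous systems and proves their coverage. Section 4 proves optimality. Section 5 gives the online algorithm and the replacement guarantee. Section 6 treats the inverse Gaussian process, and Section 7 concludes.

## 2. Conditioning on the lifetime

Write $\mathcal Y\sim\mathcal{GP}(\alpha t,\beta)$ if $\mathcal Y(0)=0$ and $\mathcal Y$ has independent increments with $\mathcal Y(s+t)-\mathcal Y(s)\sim Ga(\alpha t,\beta)$, where $\beta$ is the rate. For a threshold $C$, the lifetime is $\mathcal T=\inf\{t:\mathcal Y(t)\ge C\}$. For a system that is working at age $T>0$, put
$$R=\mathcal Y(T)/C\in(0,1),\qquad Z=\mathcal T-T>0 .$$
Thus $Z$ is the RUL. We write $P_z$ for probability given $Z=z$, defined for every $z>0$ through the joint density. The beta distribution is denoted by $Be(\cdot,\cdot)$.

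**Theorem 1.** *Under $P_z$, the density of $R$ is proportional to*
$$r^{\alpha T-1}(1-r)^{\alpha z}J_z(r),\qquad 0<r<1, \tag{1}$$
*where $J_z(r)$ is increasing and $(1-r)J_z(r)$ is decreasing in $r$. This distribution converges in total variation to $Be(\alpha T,\alpha z+1)$ as $\beta\to0$, and to $Be(\alpha T,\alpha z)$ as $\beta\to\infty$.*

*Proof:* Let $f_t$ be the density of $\mathcal Y(t)$. Let $\psi(s)=\alpha\log(1+s/\beta)$ be the Laplace exponent and $\bar\Pi(u)=\alpha\int_u^\infty v^{-1}e^{-\beta v}dv$ the tail of the Lévy measure. The time needed to climb a distance $x$ has density
$$q(z,x)=\int_0^x f_z(x-u)\,\bar\Pi(u)\,du , \tag{2}$$
where $u>0$ is the distance left just before the crossing jump (Bertoin, 1996, Chapter III). As a check, $q(z,\cdot)$ has Laplace transform $s^{-1}\psi(s)e^{-z\psi(s)}$. This is the $z$-derivative of the transform of $x\mapsto P(\mathcal Y(z)\ge x)$.

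By the Markov property, $(R,Z)$ has density proportional to $f_T(Cr)\,q(z,C(1-r))$. Put $c=\beta C$ and
$$G(y)=e^y\int_y^\infty\frac{e^{-v}}{v}\,dv=\int_0^\infty\frac{e^{-v}}{y+v}\,dv .$$
Substitute $u=xv$ in (2). The exponential factors combine into the constant $e^{-c}$, and we obtain (1) with
$$J_z(r)=\int_0^1(1-v)^{\alpha z-1}\,G\big(c(1-r)v\big)\,dv .$$
The second form of $G$ shows that $G(y)$ decreases and that $yG(y)$ increases to 1. This proves both monotonicity claims.

Let $c\to0$. We have $G(y)\sim\log(1/y)$ as $y\to0$, and $G(y)\le\log(1+1/y)$ (Abramowitz and Stegun, 1964, 5.1.20). Hence
$$G\big(c(1-r)v\big)\le\log(1+1/c)+\log\frac1{(1-r)v}.$$
By dominated convergence, $J_z(r)/\log(1/c)\to1/(\alpha z)$ in $L^1$ of $Be(\alpha T,\alpha z+1)$. This gives the first limit.

Let $c\to\infty$, and write $x=1-r$. Then
$$cxJ_z(r)=\int_0^1(1-v)^{\alpha z-1}\,cxG(cxv)\,dv .$$
Fix $\delta\in(0,1)$. The integral over $(\delta,1)$ stays bounded, because $cxG(cxv)\le1/v$. On the other hand, $\int_0^\delta cxG(cxv)\,dv\sim\log c$. Letting $\delta\to0$ gives $cxJ_z(r)/\log c\to1$ for each $x\in(0,1]$. This ratio is at most its value at $x=1$, so the convergence is bounded. The second limit follows. ∎

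**Remark 1:** The limit as $\beta\to0$ with RUL $z$ is the same as the limit as $\beta\to\infty$ with RUL $z+1/\alpha$. So $1/\alpha$ is the resolution of the problem: these two values of the RUL cannot be distinguished uniformly in $\beta$. For the laser data of Xu (2022), $1/\alpha$ is about 32 hours, while lifetimes are several thousand hours.

## 3. Heterogeneity and prediction limits

Consider independent systems $\mathcal Y_i\sim\mathcal{GP}(\alpha t,\beta_i)$, $i=1,\dots,n$, where $\alpha$ and all $\beta_i$ are unknown. System $i$ is measured at $m_i\ge1$ fixed epochs, with lags $t_{ij}$ and increments $y_{ij}$. Put $T_i=\sum_jt_{ij}$ and $Y_i=\sum_jy_{ij}$. We assume that
$$k=\sum_{i=1}^n(m_i-1)\ge2 .$$
A single system with three measurements is enough. The target is system 1. The symbols $T=T_1$, $R$, $Z$ and $P_z$ refer to it, and all statements are conditional on its survival to age $T$.

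Information about the shape is carried by
$$W=\sum_{i,j}t_{ij}\log\frac{t_{ij}}{y_{ij}}-\sum_iT_i\log\frac{T_i}{Y_i}. \tag{3}$$
To describe its distribution, let
$$\eta(x)=\frac1{e^x-1}-\frac1x+\frac12,\qquad \kappa(x)=\sum_{i,j}\eta\Big(\frac{x}{t_{ij}}\Big)-\sum_i\eta\Big(\frac{x}{T_i}\Big).$$
Let $\mu$ be the measure $\sum_{j\ge0}(x^{-1}\kappa(x)\,dx)^{*j}/j!$ on $[0,\infty)$, where $*$ denotes convolution and the term $j=0$ is a unit mass at zero. Define $h(w)=0$ for $w\le0$ and
$$h(w)=\int_{[0,w)}(w-x)^{k/2-1}\mu(dx),\qquad w>0. \tag{4}$$
The function $h$ depends only on the measurement epochs.

**Theorem 2.** *(i) $W$ is independent of $\{\mathcal Y_i(t):t\ge T_i,\ i=1,\dots,n\}$, and its density is proportional to $e^{-\alpha w}h(w)$.*

*(ii) $h$ is nondecreasing on $\mathbb R$. On $(0,\infty)$ it is positive and continuous, and $h(w)/w^{k/2-1}$ is nondecreasing.*

*(iii) $W$ is distributed as a $Ga(k/2,\alpha)$ variable plus an independent variable.*

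The proof is in Appendix A. For $z>0$ and $\varepsilon\in\{0,1\}$, define
$$g_z(u)=T\log\frac uR+z\log\frac{1-u}{1-R},$$
$$F_\varepsilon(z)=\frac{\int_0^R h\big(W+g_z(u)\big)\,u^{-1}(1-u)^{\varepsilon-1}\,du}{\int_0^1 h\big(W+g_z(u)\big)\,u^{-1}(1-u)^{\varepsilon-1}\,du}. \tag{5}$$
These functions involve no unknown parameter. For $0<p<1$, the prediction limits are
$$L_p=\sup\{z>0:F_1(z)\le p\},\qquad U_p=\inf\{z>0:F_0(z)\ge1-p\}, \tag{6}$$
with $\sup\emptyset=0$.

**Theorem 3.** *For all $\alpha,\beta_1,\dots,\beta_n$ and all $z>0$,*
$$p-\frac1{2\sqrt{\alpha z}}\le P_z(L_p>z)\le p,\qquad p-\frac1{2\sqrt{\alpha z}}\le P_z(U_p<z)\le p. \tag{7}$$
*The same bounds hold if we also condition on the paths of the systems $i\ge2$ from $T_i$ onwards. In particular, $[L_{\rho/2},U_{\rho/2}]$ contains the RUL with probability at least $1-\rho$.*

*Proof:* We first show that each $F_\varepsilon$ is continuous and nondecreasing. The function $g_z$ is strictly concave in $u$ and tends to $-\infty$ at both ends of $(0,1)$. For $z$ in a compact subset of $(0,\infty)$, the integrands in (5) are therefore bounded and supported in a fixed compact subset of $(0,1)$. The equation $W+g_z(u)=0$ has at most two roots, so continuity follows from dominated convergence.

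As $z$ increases, $g_z(u)$ increases for $u<R$ and decreases for $u>R$. Since $h$ is nondecreasing, the integral over $(0,R)$ cannot decrease and the integral over $(R,1)$ cannot increase. Thus $F_\varepsilon$ is nondecreasing. Consequently,
$$\begin{aligned}\{F_1(z)<p\}&\subset\{L_p>z\}\subset\{F_1(z)\le p\},\\ \{F_0(z)>1-p\}&\subset\{U_p<z\}\subset\{F_0(z)\ge1-p\}.\end{aligned} \tag{8}$$

Fix $z$. The data consist of $R$, the proportions $y_{ij}/Y_i$, and $Y_2,\dots,Y_n$. These three groups are independent under $P_z$, and $W$ is a function of the proportions. Let $Q_\varepsilon$ be the distribution obtained from $P_z$ by replacing the law of $R$ with $Be(\alpha T,\alpha z+\varepsilon)$. Put
$$V=W-T\log R-z\log(1-R).$$
By Theorem 2, under $Q_\varepsilon$ the pair $(R,V)$ has density at $(u,v)$ proportional to
$$e^{-\alpha v}\,h\big(v+T\log u+z\log(1-u)\big)\,u^{-1}(1-u)^{\varepsilon-1}.$$
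So the conditional distribution of $R$ given $V$ is free of parameters. Since $V+T\log u+z\log(1-u)=W+g_z(u)$, its distribution function evaluated at $R$ is $F_\varepsilon(z)$. Hence $F_\varepsilon(z)$ is uniform on $(0,1)$ under $Q_\varepsilon$, given $V$.

By Theorem 1, $dP_z/dQ_1$ is an increasing function of $R$. Given $V$, the event $\{F_1(z)\le p\}$ is a lower tail of $R$ with $Q_1$-probability $p$. Reweighting by an increasing function cannot raise the probability of a lower tail. Therefore $P_z(F_1(z)\le p\mid V)\le p$. Likewise, $dP_z/dQ_0$ is decreasing in $R$, so $P_z(F_0(z)\ge1-p\mid V)\le p$. With (8), this proves the upper bounds.

For the lower bounds, recall that two laws with a monotone likelihood ratio have total variation distance equal to the largest gap between their distribution functions. The distribution function of $R$ under $P_z$ lies between those under $Q_0$ and $Q_1$. Hence $P_z$ is within $d_{TV}(Q_0,Q_1)$ of both $Q_0$ and $Q_1$. By the Cauchy–Schwarz inequality,
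$$d_{TV}(Q_0,Q_1)=\frac12E_{Q_0}\Big|\frac{1-R}{E_{Q_0}(1-R)}-1\Big|\le\frac12\sqrt{\frac{\alpha T}{\alpha z(\alpha T+\alpha z+1)}}\le\frac1{2\sqrt{\alpha z}} .$$
The lower bounds now follow from (8).

Finally, the paths of the other systems from $T_i$ onwards are independent of $(R,Z,W)$. Conditioning on them changes nothing. ∎

**Remark 2:** The rates may be random with any joint distribution, since we can condition on them. The other systems may also be measured only until they fail. Indeed, the event that a given epoch is the last one before failure is determined by the path from that epoch onwards. Theorem 3 applies on each such event for which $k\ge2$.

**Remark 3:** If $\alpha$ is known, Theorem 1 allows us to take $F_\varepsilon(z)=P\{Be(\alpha T,\alpha z+\varepsilon)\le R\}$. Then $F_0$ is the Bayesian predictive distribution under the prior $d\beta_1/\beta_1$. The upper limit is its $(1-p)$-quantile. The lower limit is its $p$-quantile reduced by $1/\alpha$ and truncated at zero.

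**Remark 4:** The limit $L_p$ can be zero for a system very close to the threshold. This cannot be avoided. Let $L'$ be any lower limit that is positive almost surely. Then
$$P(Z\ge L'\mid\text{data})\le P\{Ga(\alpha L',1)\le\beta_1C\}\to0\quad\text{as }\beta_1\to0 .$$
Given survival, the density of $R$ is at most $e^{\beta_1C}$ times that of $Be(\alpha T,1)$. So the coverage of $L'$ tends to zero, by dominated convergence. Hence no prior yields posterior predictive quantiles with guaranteed coverage.

## 4. Optimality

In this section all systems are observed at their fixed epochs. Call a lower limit $L'$ *valid* if $P_z(L'>z)\le p$ for all $z$ and all parameter values. Call it *unbiased* if, for all parameter values,
$$P_{z'}(L'>z)\ge p\qquad\text{whenever } z'\ge z+1/\alpha .$$
This is the usual notion of unbiasedness, imposed beyond the resolution found in Remark 1. An upper limit $U'$ is valid if $P_z(U'<z)\le p$. It is unbiased if $P_{z'}(U'<z)\ge p$ whenever $0<z'\le z-1/\alpha$.

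**Theorem 4.** *The limits $L_p$ and $U_p$ are valid and unbiased. For all valid and unbiased limits $L'$ and $U'$, and all parameter values,*
$$P_{z'}(L_p>z)\ge P_{z'}(L'>z)\qquad\text{if } z'\ge z+1/\alpha,$$
$$P_{z'}(U_p<z)\ge P_{z'}(U'<z)\qquad\text{if } 0<z'\le z-1/\alpha .$$
*Moreover, $\sup_{\beta_1}P_z(L_p>z)=\sup_{\beta_1}P_z(U_p<z)=p$.*

*Proof:* Fix $z$, define $Q_0$, $Q_1$ and $V$ as above, and put $\varphi=1\{L'>z\}$. By Theorem 1, $P_z\to Q_1$ as $\beta_1\to0$, so validity gives $E_{Q_1}\varphi\le p$. Also $P_{z+1/\alpha}\to Q_1$ as $\beta_1\to\infty$, so unbiasedness gives $E_{Q_1}\varphi\ge p$. Thus $E_{Q_1}\varphi=p$ for all $(\alpha,\beta_2,\dots,\beta_n)$.

The distributions $Q_1$ form an exponential family with exponent
$$\alpha\Big(-V+\sum_{i\ge2}T_i\log Y_i\Big)-\sum_{i\ge2}\beta_iY_i .$$
The parameter set is open, so $S=(V,Y_2,\dots,Y_n)$ is complete and sufficient (Lehmann and Romano, 2005, Theorem 4.3.1). It follows that $E_{Q_1}(\varphi\mid S)=p$ almost surely.

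For $z'\ge z+1/\alpha$, Theorem 1 gives
$$\frac{dP_{z'}}{dQ_1}\propto(1-R)^{\alpha(z'-z)-1}\cdot(1-R)J_{z'}(R),$$
which is decreasing in $R$. Apply the Neyman–Pearson lemma conditionally on $S$. Among tests with conditional size $p$, the most powerful one rejects when $R$ is below its conditional $p$-quantile. By (8), this test equals $1\{L_p>z\}$ almost surely. That proves the first inequality. Comparison with the constant test $\varphi\equiv p$ shows that $L_p$ is unbiased.

For upper limits the claim is empty unless $\alpha>1/z$. For such $\alpha$, we have $P_z\to Q_0$ as $\beta_1\to\infty$ and $P_{z-1/\alpha}\to Q_0$ as $\beta_1\to0$. The statistic $S$ is complete for the family $Q_0$ restricted to $\alpha>1/z$. The ratio
$$\frac{dP_{z'}}{dQ_0}\propto(1-R)^{1-\alpha(z-z')}J_{z'}(R)$$
is increasing in $R$, so the same argument applies.

The last statement follows from the two limits in Theorem 1 and the uniformity of $F_\varepsilon(z)$ under $Q_\varepsilon$. ∎

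Coverage given the lifetime is a stronger requirement than ordinary coverage. The next result shows that it costs nothing to first order. Keep $\alpha$ fixed and consider a sequence of problems with
$$c=\beta_1C\to\infty,\qquad \alpha T/c\to\theta\in(0,1),\qquad k\to\infty .$$
Here $\theta$ is the fraction of life already used. Let $\Phi$ be the standard normal distribution function, and put
$$\hat z=\frac{T(1-R)}R,\qquad \sigma^2=\frac{c(1-\theta)}{\alpha^2\theta},\qquad u_*=\Phi^{-1}(1-\rho/2).$$

**Theorem 5.** *(i) In probability, $(L_{\rho/2}-\hat z)/\sigma\to-u_*$ and $(U_{\rho/2}-\hat z)/\sigma\to u_*$.*

*(ii) Let $I$ be any prediction interval with $P(Z\in I\mid Z>0)\ge1-\rho$ for all $\beta_1$. It may use the true values of $\alpha,\beta_2,\dots,\beta_n$. Then there are rates $\beta_1'$ with $\beta_1'/\beta_1\to1$ under which*
$$\liminf E\Big[2\Phi\Big(\frac{|I|}{2\sigma}\Big)-1\Big]\ge1-\rho .$$
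*Under these rates $\liminf E|I|/\sigma\ge2u_*$, and $|I|/\sigma$ cannot converge in probability to a constant below $2u_*$.*

The proof is in Appendix B.

**Remark 5:** Averaging conditional quantiles over the posterior, as in Xu (2022), leaves out the uncertainty about $\beta_1$. Take $\alpha$ known and a flat prior, so that the posterior of $\beta_1$ is $Ga(\alpha T+1,Y_1)$. With $x=C-Y_1$, those limits are the posterior means of
$$\alpha^{-1}\Big\{\beta_1x+u_*^2/2\pm u_*\sqrt{\beta_1x+u_*^2/4}\Big\}.$$
They equal $\hat z\pm u_*\sqrt\theta\,\sigma+o_P(\sigma)$. Now $Z-\beta_1x/\alpha$ and $\beta_1x/\alpha-\hat z$ are asymptotically independent, centred and normal, with variances $\theta\sigma^2$ and $(1-\theta)\sigma^2$. The coverage therefore tends to $2\Phi(u_*\sqrt\theta)-1$. For a nominal 95% interval at a quarter of the life, this is about 67%.

## 5. Online RUL prediction

By (3), the data enter the limits only through the $n$ current levels and one running sum. The function $h$ can be tabulated in advance, either from (4) or from the equation
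$$wh(w)=\int_0^w\{k/2+\kappa(x)\}\,h(w-x)\,dx,\qquad h(w)\sim w^{k/2-1}\ \text{ as }w\to0 .$$
This equation is obtained by differentiating (A.1) in $\alpha$.

Suppose now that the $n$ systems are inspected at fixed epochs $a_1<a_2<\cdots$ tending to infinity, and that they are replaced together. Put $\Delta_m=a_{m+1}-a_m$. Decisions begin at a chosen epoch $a_{m_0}$ with $n(m_0-1)\ge2$.

> **Algorithm 1: Online RUL prediction and replacement**
>
> **Input:** the current levels, the running sum $\sum t_{ij}\log(t_{ij}/y_{ij})$, and the new increments at epoch $a_m$, $m\ge m_0$.
>
> **Output:** RUL limits for all systems, and a decision.
>
> 1. Update the levels and the running sum. Compute $W_m$ from (3), with $k=n(m-1)$.
> 2. For each system $i$, compute the limits $L_{im}$ and $U_{im}$ in (6) by bisection.
> 3. Continue if $\min_iL_{im}>\Delta_m$. Otherwise replace.

The level $p$ is not adjusted for the number of inspections or for the number of systems.

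**Theorem 6.** *(i) For all parameter values, on the event that all systems survive to $a_{m_0}$,*
$$P(\text{some system fails in service}\mid\mathcal T_1,\dots,\mathcal T_n)\le p .$$

*(ii) Put $b_m=W_m(p^{-2/k}-1)$. System $i$ triggers replacement at $a_m$ only if*
$$a_m\log\frac C{\mathcal Y_i(a_m)}\le2(\Delta_m+b_m). \tag{9}$$

*(iii) Let $n=1$ and $a_m=m\Delta$, and let $C\to\infty$ with everything else fixed. Almost surely, whenever the system is replaced, its mean RUL at that moment is at most*
$$2\Delta+\frac{1+4\log(1/p)}{\alpha}+o(1).$$

*Proof:* (i) Let $i$ be the first system to fail, and let $m$ satisfy $a_m<\mathcal T_i\le a_{m+1}$. Both $i$ and $m$ are functions of the lifetimes. A failure in service requires
$$L_{im}>\Delta_m\ge\mathcal T_i-a_m .$$
Here $L_{im}$ is defined from the paths, whether or not the rule has stopped earlier. The other systems survive to $a_m$, so their lifetimes are functions of their paths from $a_m$ onwards. Theorem 3 with target $i$ bounds the probability by $p$. For the choice of $i$, this is the intersection–union argument of Berger (1982).

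(ii) Write $T=a_m$, $z=\Delta_m$, $w=W_m$, $r=\mathcal Y_i(a_m)/C$ and $u_1=T/(T+2z)$. We have $T\log(1/u_1)\le2z$, so (9) holds if $r\ge u_1$.

Suppose that $r<u_1$. Put $v=\log(u/r)$ and $v_1=\log(u_1/r)$. For $u\le u_1$,
$$\frac{dg_z}{dv}=T-\frac{zu}{1-u}\ge\frac T2 .$$
Hence $g_z\le Tv/2$ for $v<0$, and $g_z\ge Tv/2$ for $0<v<v_1$.

Let $H(w)=\int_0^wh$. When $\varepsilon=1$, the measure in (5) is $du/u=dv$. The integral over $(0,r)$ is therefore at most $(2/T)H(w)$. The integral over $(r,1)$ is at least $(2/T)\{H(w+Tv_1/2)-H(w)\}$. By Theorem 2(ii), $H(w)/w^{k/2}$ is nondecreasing. Thus
$$F_1(z)\le\frac{H(w)}{H(w+Tv_1/2)}\le\Big(1+\frac{Tv_1}{2w}\Big)^{-k/2}.$$
If $L_{im}\le z$, then $F_1(z)\ge p$ by (8), so $Tv_1\le2b_m$. Adding $T\log(1/u_1)\le2z$ gives (9).

(iii) The sequence $b_m$ does not depend on $C$. By the strong law of large numbers,
$$\frac{W_m}m\to\Delta\Big\{\log(\alpha\Delta)-\frac{\Gamma'(\alpha\Delta)}{\Gamma(\alpha\Delta)}\Big\}\le\frac1\alpha .$$
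The inequality follows by differentiating Binet's formula in Appendix A and using $\eta<1/2$. So $b_m$ converges almost surely to a limit not exceeding $2\log(1/p)/\alpha$.

Let $a_N$ be the replacement epoch. The right side of (9) is bounded in $m$, so $N\to\infty$ as $C\to\infty$. Then (9) gives $\mathcal Y_1(a_N)/C\to1$, and the strong law gives $C/a_N\to\alpha/\beta_1$. The remaining distance $x=C-\mathcal Y_1(a_N)$ satisfies
$$\beta_1x\le\beta_1C\log\frac C{\mathcal Y_1(a_N)}\le2(\Delta+b_N)\frac{\beta_1C}{a_N}\le2\alpha\Delta+4\log(1/p)+o(1).$$
The mean time needed to climb $x$ is
$$\frac1\alpha\int_0^\infty P\{Ga(v,1)<\beta_1x\}\,dv\le\frac1\alpha\sum_{j\ge0}P\{\mathrm{Poisson}(\beta_1x)\ge j\}=\frac{1+\beta_1x}\alpha .$$
This completes the proof. ∎

The bound in (iii) does not grow with the mean lifetime, which is asymptotic to $\beta_1C/\alpha$. In practice $a_{m_0}$ should be late enough that (9) fails there for a typical system. Very early data cannot rule out an imminent failure.

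**Remark 6:** Part (i) depends on coverage given the lifetime. Take $n=1$, and replace $L_{1m}$ by the true $p$-quantile of the RUL, computed with known parameters. At distance $x$ from the threshold, this rule replaces the system only if $P(\mathcal Y_1(\Delta)\ge x)\ge p$. Before failure we have $x\ge C-\mathcal Y_1(\mathcal T_1-)$, which is positive almost surely. For each fixed $x>0$, $P(\mathcal Y_1(\Delta)\ge x)\to0$ as $\Delta\to0$. Hence the probability of failure in service tends to one.

## 6. Inverse Gaussian process

Let $\mathcal Y_i$ have stationary independent increments, with $\mathcal Y_i(t)$ having density
$$f_t(y)=t\sqrt{\frac\lambda{2\pi y^3}}\exp\Big\{-\frac{\lambda(t-\nu_iy)^2}{2y}\Big\}.$$
The common parameter $\lambda$ and the individual parameters $\nu_i$ are positive and unknown. In (5), replace $u^{-1}(1-u)^{\varepsilon-1}$ by $u^{-3/2}(1-u)^{\varepsilon-3/2}$. Take $h(w)=w^{k/2-1}$ for $w>0$, $h(w)=0$ otherwise, and
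$$W=\sum_{i,j}\frac{t_{ij}^2}{y_{ij}}-\sum_i\frac{T_i^2}{Y_i},\qquad g_z(u)=\frac{T^2}C\Big(\frac1R-\frac1u\Big)+\frac{z^2}C\Big(\frac1{1-R}-\frac1{1-u}\Big).$$

**Theorem 7.** *With these definitions, the upper bounds in (7) and Theorem 6(i) hold for the inverse Gaussian process.*

*Proof:* Given the $Y_i$, the density of the increments depends on the parameters only through the factor $\lambda^{k/2}e^{-\lambda W/2}$. Hence $\lambda W\sim\chi^2_k$, independently of the paths from $T_i$ onwards, as in Tweedie (1957).

Write $\nu=\nu_1$. The Laplace exponent $\psi(s)=\sqrt{\lambda^2\nu^2+2\lambda s}-\lambda\nu$ satisfies $\psi(s)/s=2\lambda/(\psi(s)+2\lambda\nu)$. Inverting the transform $s^{-1}\psi(s)e^{-z\psi(s)}$ gives
$$q(z,x)=2\lambda\int_0^\infty e^{-2\lambda\nu v}f_{z+v}(x)\,dv .$$
So under $P_z$ the density of $R$ is proportional to
$$r^{-3/2}(1-r)^{-3/2}\exp\Big\{-\frac\lambda{2C}\Big(\frac{T^2}r+\frac{z^2}{1-r}\Big)\Big\}\,K\big(C(1-r)\big),$$
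where
$$K(x)=\int_0^\infty(z+v)\exp\Big\{-\lambda\nu v-\frac{\lambda(v^2+2vz)}{2x}\Big\}\,dv .$$
The function $K$ is increasing. The substitution $b=(v^2+2vz)/(2x)$ shows that
$$\frac{K(x)}x=\int_0^\infty\exp\Big\{-\lambda b-\lambda\nu\big(\sqrt{z^2+2xb}-z\big)\Big\}\,db$$
is decreasing.

Define $Q_\varepsilon$ by replacing $K(C(1-r))$ with $(1-r)^\varepsilon$. Then $dP_z/dQ_1$ increases in $R$ and $dP_z/dQ_0$ decreases in $R$. The new $g_z$ is strictly concave and tends to $-\infty$ at both ends. It increases in $z$ for $u<R$ and decreases in $z$ for $u>R$. The proofs of the upper bounds in (7) and of Theorem 6(i) now apply with $V=W+T^2/(CR)+z^2/\{C(1-R)\}$. ∎

## 7. Conclusion

Conditioning on the lifetime gives RUL limits for the heterogeneous gamma process with guaranteed coverage in every finite sample. The limits are optimal among valid and unbiased limits, and asymptotically shortest among all intervals with nominal coverage. Used online, they control the probability of failure over the whole life while giving up a bounded amount of that life.

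The results assume that the model is correct, that measurements are exact, and that the epochs are not chosen from the observed levels. The optimality statements concern unrestricted rates. Shorter intervals may exist when the rates are known to be equal. Measurement error and adaptive inspection remain open, and we have not carried out a numerical study.

## Appendix A. Proof of Theorem 2

For each $i$, the vector $(y_{ij}/Y_i)_j$ is Dirichlet with parameters $(\alpha t_{ij})_j$. It is independent of $Y_i$ and of all later increments. Since $W$ is a function of these vectors, the independence in (i) follows.

The Dirichlet moment formula gives $Ee^{-sW}=M(\alpha+s)/M(\alpha)$, where
$$M(\alpha)=\prod_i\frac{\prod_j\Gamma(\alpha t_{ij})\,(t_{ij}/T_i)^{-\alpha t_{ij}}}{\Gamma(\alpha T_i)} .$$
Binet's formula states that
$$\log\Gamma(a)=\Big(a-\frac12\Big)\log a-a+\frac12\log2\pi+\int_0^\infty e^{-ax}\frac{\eta(x)}x\,dx .$$
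After substitution the leading terms cancel. Up to factors free of $\alpha$,
$$M(\alpha)\propto\alpha^{-k/2}\exp\Big\{\int_0^\infty e^{-\alpha x}\frac{\kappa(x)}x\,dx\Big\}. \tag{A.1}$$

We have $\eta'(x)=x^{-2}-\{2\sinh(x/2)\}^{-2}>0$. So $\eta$ increases from 0 to $1/2$, and $\eta(x)/x$ is bounded. Since $t_{i1}\le T_i$, each system contributes a nonnegative term to $\kappa$. Thus $\kappa(x)/x$ is nonnegative and bounded.

It follows that $\mu$ is a locally finite nonnegative measure, equal to a unit mass at zero plus an absolutely continuous part. Its Laplace transform is the exponential factor in (A.1). Hence $M$ is proportional to the Laplace transform of $h$, which completes (i). The factorization (A.1) gives (iii).

For (ii), note that $k/2-1\ge0$ and
$$\frac{h(w)}{w^{k/2-1}}=\int_{[0,w)}(1-x/w)^{k/2-1}\mu(dx).$$
The right side is continuous, nondecreasing and at least 1 on $(0,\infty)$. ∎

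## Appendix B. Proof of Theorem 5

Choose the time unit so that $\alpha=1$. The probability of survival tends to one, and $R\to\theta$ in probability.

(i) Fix $y\in\mathbb R$ and put $z=\hat z+y\sigma$. This is a function of $R$, which is independent of $W$. Given $R$, let $\xi\sim Be(T,z+\varepsilon)$ be independent of $W$. Put $u_0=T/(T+z)$. Then
$$R-u_0=\{y+o_P(1)\}\sqrt{\theta(1-\theta)/c}.$$
Also $(\xi-u_0)/\sqrt{\theta(1-\theta)/c}$ is asymptotically standard normal. Therefore $P(\xi\le R\mid R)\to\Phi(y)$ in probability.

Write $g_z(u)=d(R)-d(u)$, where
$$d(u)=T\log\frac{u_0}u+z\log\frac{1-u_0}{1-u}.$$
The Kullback–Leibler divergence is at most the chi-square divergence, so
$$0\le d(u)\le\frac{(T+z)(u-u_0)^2}{u(1-u)} .$$
Hence $g_z(\xi)=O_P(1)$.

Let $f$ be the density of $W$, and put $\ell=f(W+g_z(\xi))/f(W)$. Since $h(w)\propto e^wf(w)$, formula (5) becomes
$$F_\varepsilon(z)=\frac{E_\xi[\ell\,1\{\xi\le R\}]}{E_\xi\ell},$$
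where $E_\xi$ averages over $\xi$ only. Let $M_k$ be the maximum of the $Ga(k/2,1)$ density. This density is unimodal and $M_k\to0$. By Theorem 2(iii),
$$\int|f(w+v)-f(w)|\,dw\le2\min(1,M_k|v|).$$
Thus $E|\ell-1|\le2E\min(1,M_k|g_z(\xi)|)\to0$. It follows that $F_\varepsilon(\hat z+y\sigma)\to\Phi(y)$ in probability, for every $y$ and both values of $\varepsilon$. Monotonicity of $F_\varepsilon$ gives (i).

(ii) Give the rate of system 1 the prior $Ga(\delta,\delta/\beta_1)$ with $\delta=\sqrt c$, and keep the other parameters fixed. The posterior is $Ga(\delta+T,Y_1+\delta/\beta_1)$. Hence
$$P(Z\le z\mid\text{data})=P\{Be(\delta+T,z)\le R'\},\qquad R'=\frac{Y_1+\delta/\beta_1}{C+\delta/\beta_1}.$$
Under the prior, $R'\to\theta$ in probability and $(\delta+T)/c\to\theta$. Put $z'=(\delta+T)(1-R')/R'$. The beta approximation in part (i) gives
$$P(Z\le z'+y\sigma\mid\text{data})\to\Phi(y)\quad\text{in probability}.$$
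The convergence is uniform in $y$, because the limit is continuous. Every interval therefore satisfies
$$P(Z\in I\mid\text{data})\le2\Phi\Big(\frac{|I|}{2\sigma}\Big)-1+o_P(1).$$

Averaging over the data and the prior shows that the prior mean of $E[2\Phi(|I|/2\sigma)-1]$ is at least $1-\rho-o(1)$. The prior gives probability tending to one to the rates $\beta_1'$ with $|\beta_1'/\beta_1-1|\le\delta^{-1/4}$. So the bound holds, up to $o(1)$, at one of these rates. The statement on $E|I|$ follows from Jensen's inequality, since $\Phi$ is concave on $[0,\infty)$. The last statement follows from bounded convergence. ∎
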